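\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\x}{{\vec x}}
\newcommand{\y}{{\vec y}}
\newcommand{\z}{{\vec z}}
\newcommand{\w}{{\vec w}}
\newcommand{\uu}{{\vec u}}
\newcommand{\vxi}{{\vec\xi}}
\newcommand{\hG}{\hat\Gamma}
\newcommand{\br}[3]{\langle #1\,|\,#2\,|\,#3\rangle}
\allowdisplaybreaks

\title{The Multivariate Quadratic Transformations\\ by Descent in the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rains's seven quadratic transformations of elliptic
Selberg integrals, in their general form involving the interpolation kernel.
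The only integral identity assumed is a transformation of van de Bult, in which
no change of base occurs. The required properties of the kernel are derived
from its recursive definition, and the quadratic transformations then follow by
removing one variable at a time.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

In \cite{Litt}, Rains conjectured seven quadratic transformations, Q1--Q7, of
elliptic Selberg integrals containing an interpolation function. Van de Bult
\cite{vdB2} settled Q1, Q3 and Q7 when that function is constant. Rains
\cite[Section~8]{Ker} then proved all seven in a stronger form, with the
interpolation function replaced by the interpolation kernel $K_c$. This stronger
form is Theorem~\ref{thm:main} below.

To our knowledge the proof in \cite{Ker} has remained the only one, and it needs
a good deal of theory. The kernel is first built as a formal sum of the
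interpolation functions of \cite{BC}. Three auxiliary kernels are constructed by
proving Conjectures L1--L3 of \cite{Litt}. Then Q3 comes from an elliptic
Littlewood sum, Q7 from a modular transformation, and Q1 from a uniqueness
theorem based on interpolation polynomials. The other four require lifting the
kernel and the integrals to symmetric functions, continuing in the dimension,
and applying the Macdonald involution.

We use none of this. Our input is Theorem~\ref{thm:vdB}, a transformation between
two Selberg integrals with the same bases and with product integrands, which van
de Bult \cite{vdB1} derived by a short induction from the elliptic Dixon
transformation of \cite{Xf}.

Each quadratic transformation compares the integrals of the kernel against two
densities, $A$ and $B$. The kernel in $N$ variables is an explicit integral
operator applied to the kernel in $N-1$ variables. Our main observation is that,
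for suitable parameters, moving this operator onto $A$ or $B$ gives back the same
kind of density in one variable fewer. For all densities but one this is just
Theorem~\ref{thm:vdB}, applied with the bases of the density; for the remaining
one it is an exchange of two integrals. The resulting recurrences give Q3 and Q7
directly. In cases Q1, Q2, Q4 and Q6 the two sides satisfy the same recurrence,
which proves them for special values of two parameters, and a difference
equation frees those parameters. In case Q5 the density $B$ has two terms, and
these turn out to be the two sides of Theorem~\ref{thm:vdB}.

Several ideas are borrowed. The statements about the kernel in
Section~\ref{sec:kernel} are essentially those of \cite{Ker}, as are the ``Bailey
lemma'' steps and the idea of extending identities from a neighborhood of $p=0$.
The closest precedents for our induction are \cite[Remark~6.14]{Ker}, which
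sketches one for the product formula of the Littlewood kernel, and
\cite[Lemma~8.12]{Ker}, which applies Theorem~\ref{thm:vdB} to the density of Q1.
That $B$ depends only mildly on $A$ is noticed at the end of
\cite[Section~8]{Ker}. Our treatment of the kernel follows the method of Baxter
and raising operators used for the hyperbolic Ruijsenaars system in \cite{BDKK}.
Other inductive derivations of its $t\mapsto pq/t$ symmetry and of the braid
relation appear in the physics literature \cite{HPS,BCP}. Adding one variable at
a time is how Macdonald proves the Littlewood identities \cite{Mac}, and
Proposition~\ref{prop:seed} is an interpolation argument in the manner of Korepin
\cite{Kor}.

Section~\ref{sec:kernel} constructs the kernel. Section~\ref{sec:descent} defines
the densities and proves the recurrences. Section~\ref{sec:quad} states and proves
the transformations. No result of \cite{Ker} or \cite{Litt} is used in any proof.

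\medskip
\noindent{\bf Notation.} Let $0<|p|,|q|<1$ and $|pq|<|t|<1$. Fix fourth roots of
$p$, $q$, $t$, and put
\[
\tau=t^{1/2},\qquad \eta=-p^{1/2}q^{1/2},\qquad s=\eta/\tau,\qquad \sigma^2=s.
\]
Thus $t\mapsto pq/t$ is the exchange $s\leftrightarrow\tau$. We write
\[
\Gamma(a)=\Gamma_{p,q}(a)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/a}{1-p^iq^ja},
\qquad
\theta(a)=\theta_p(a)=\prod_{i\ge0}(1-p^ia)(1-p^{i+1}/a).
\]
Several arguments denote a product; $z^\pm$ stands for the two arguments $z,1/z$,
and $\pm z$ for $z,-z$. We use freely
\[
\Gamma(a,pq/a)=1,\quad \Gamma(qa)=\theta(a)\Gamma(a),\quad
\Gamma(a)=\Gamma_{p,q^2}(a,qa),\quad \Gamma(\pm a)=\Gamma_{p^2,q^2}(a^2).
\]
Two parameters \emph{cancel} if the first of these relations, in the relevant
bases, removes them. For $\x=(x_1,\dots,x_N)$, set
\begin{gather*}
G_\x(\uu)=\prod_{i,r}\Gamma(u_rx_i^\pm),\qquad
\Pi_a(\x;\z)=\prod_{i,j}\Gamma(ax_i^\pm z_j^\pm),\qquad
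W_a(\x)=\Gamma(a)^N\prod_{i<j}\Gamma(ax_i^\pm x_j^\pm),\\
\Delta_D^{(N)}(\x;\uu)=\frac{(p;p)_\infty^N(q;q)_\infty^N}{2^NN!}\,
\frac{G_\x(\uu)}{\prod_{i<j}\Gamma(x_i^\pm x_j^\pm)\prod_i\Gamma(x_i^{\pm2})}
\prod_i\frac{dx_i}{2\pi\sqrt{-1}\,x_i},\\
\Delta_S^{(N)}(\x;\uu;t;p,q)=W_t(\x)\,\Delta_D^{(N)}(\x;\uu).
\end{gather*}
We abbreviate $W=W_t=1/W_{s^2}$, and $\Delta_S(\x)=W(\x)\Delta_D(\x)$ when $\uu$
is empty. Without a subscript, $G(\uu)$ is a multiplication operator. All
functions of a vector are \emph{symmetric}, meaning invariant under permuting and
inverting its entries.

Every contour is the unit circle, and free variables lie on it unless we say
otherwise. A parameter $u_r=\pm1$ is allowed: its poles on the contour are removed
by $1/\Gamma(x_i^{\pm2})$, and by dominated convergence the integral is the radial
limit from $|u_r|<1$. The integrals continue meromorphically in all parameters
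\cite[Section~10]{Xf}, so it suffices to prove an identity on a nonempty open set.

\begin{thm}[{\cite[Theorem~3.1]{vdB1}}]\label{thm:vdB}
Let $m\in\{n-1,n\}$, $|P|,|Q|<1$, $|T|<|u_r|<1$ and $u_0u_1u_2u_3=T^{2+m-n}$. Let
$\vec g$ consist of $m+n$ pairs of numbers of modulus less than $1$, each pair
having product $PQ/T$. Then
\[
\int\Delta_S^{(n)}(\z;\uu,\vec g;T;P,Q)
=\prod_{r<r'}\Gamma_{P,Q}(u_ru_{r'})^{n-m}\prod_{r,j}\Gamma_{P,Q}(u_rg_j)
\int\Delta_S^{(m)}(\z;T/\uu,\vec g;T;P,Q).
\]
\end{thm}

We will also use the radial limits in which some $u_r$ equal $\pm1$ or $\pm T$.

\section{The interpolation kernel}\label{sec:kernel}

Let $I_{m,l}$ be the operator from functions of $l$ variables to functions of $m$
variables given by
\[
(I_{m,l}f)(\x)=W(\x)^{-1}\int\Pi_\tau(\x;\w)f(\w)\,\Delta_D^{(l)}(\w),
\qquad |\tau x_i^{\pm1}|<1.
\]
We take the integral representation in \cite[Theorem~3.1]{Ker} as the definition.

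\begin{defn}
The \emph{interpolation kernel} is given by $K^{(0)}_c=1$ and
\begin{equation}\label{eq:branch}
K_c^{(N)}(\,\cdot\,;\y,b)=\Gamma(c^2)^{-1}G(cb^\pm)\,I_{N,N-1}\,
G(\tau cb^\pm)^{-1}K^{(N-1)}_{c/\tau}(\,\cdot\,;\y).
\end{equation}
It acts on functions by $(K_cf)(\x)=\int K_c(\x;\z)f(\z)\Delta_S(\z)$.
\end{defn}

For $|a|<1$, $\Gamma(a)$ is a holomorphic function of $p$, $a$ and $pq/a$, even
where these vanish. Hence iterating \eqref{eq:branch} shows the following.
\begin{itemize}
\item[(H)] For fixed $q$, $t$, and $\y$ in a compact subset of $(\mathbb C^*)^N$,
the kernel is a holomorphic function of $(c,pq/c^2)$ near $(0,0)$.
\end{itemize}
We need a larger domain as well. Let $\Omega$ be the set where $|x_i|=1$ and
$|\tau|$, $|sy_i^{\pm1}|$, $|cy_i^{\pm1}|$, $|pqy_i^{\pm1}/c|$ are all less than
$1$. Let
\[
Z(c)=\prod_{i,j,k,l\ge0}\big(1-p^{i+1}q^{j+1}\tau^{2k}s^{2l}/c^2\big).
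\]
This has no zeros for $|c|>|\eta|$, and each of $Z(c)/Z(c/\tau)$ and $Z(c)/Z(c/s)$
clears the poles of $1/\Gamma(c^2)$.

\begin{thm}\label{thm:kernel}
The function $Z(c)K_c(\x;\y)$ extends holomorphically to a neighborhood of
$\Omega$. The kernel is symmetric in $\x$ and in $\y$, and satisfies
\begin{gather}
K_c(\y;\x)\big|_{s\leftrightarrow\tau}=W(\x)W(\y)K_c(\x;\y),\label{eq:flip}\\
I_{N,N}\,G(sv^\pm/c)K_c(\,\cdot\,;\y)
=G(\eta v^\pm/c)\,G_\y(sv^\pm)K_{c\tau}(\,\cdot\,;\y),
\qquad |sv^{\pm1}|<|c|<1.\label{eq:eigen}
\end{gather}
\end{thm}

\begin{proof}
We induct on $N$, the case $N=0$ being trivial. In dimension $N-1$,
\eqref{eq:flip} turns \eqref{eq:eigen} into
\begin{equation}\label{eq:eigen2}
\int K_c(\z;\w)G_\w(\tau v^\pm/c)\Pi_s(\w;\y)\Delta_S(\w)
=G_\z(\tau v^\pm)G_\y(\eta v^\pm/c)K_{cs}(\z;\y)
\end{equation}
for $|\tau v^{\pm1}|<|c|<1$. Separating the last variable of the first set, we can
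write \eqref{eq:branch} as
\begin{equation}\label{eq:split}
K_c^{(N)}(\x,a;\y,b)=\frac{\Gamma(ca^\pm b^\pm)G_\x(cb^\pm)}{\Gamma(c^2,t)G_\x(ta^\pm)}
\Big(I_{N-1,N-1}G(\tau a^\pm,s\eta b^\pm/c)K_{c/\tau}(\,\cdot\,;\y)\Big)(\x).
\end{equation}
Suppose $|s\eta|,|\tau\eta|<|c|<|\eta|$. Expand $G(\tau a^\pm)K_{c/\tau}$ by
\eqref{eq:eigen2} with $(c,v)\mapsto(c/\eta,a)$, and then apply \eqref{eq:eigen}
with $(c,v)\mapsto(c/\eta,b)$. Renaming $(\y,b)$ as $\y$, we get
\begin{equation}\label{eq:branch2}
K_c^{(N)}(\x,a;\y)=\frac{G_\y(ca^\pm)}{\Gamma(c^2,t)G_\x(ta^\pm)}
\int K_{c/s}^{(N-1)}(\x;\w)\,G_\w(sca^\pm)^{-1}\Pi_s(\w;\y)\,\Delta_S(\w).
\end{equation}
By \eqref{eq:flip} in dimension $N-1$, this is \eqref{eq:branch} with $s,\tau$ and
the two sets of variables exchanged, which proves \eqref{eq:flip}. Symmetry in
$\x$ is visible in \eqref{eq:branch}, and symmetry in $\y$ in \eqref{eq:branch2}.

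For holomorphy, put $R=\max_i|y_i^{\pm1}|$ and
\[
\ell=-\log|\tau|,\qquad \gamma=-\log|cR|,\qquad H=-\log|\eta R|.
\]
For fixed $p,q,\y$, the set $\Omega$ is the rectangle $0<\ell<H$, $0<\gamma<2H$.
By induction, \eqref{eq:branch} makes $ZK$ holomorphic near the part
$\ell<\gamma<2H-\ell$ of $\Omega$, and \eqref{eq:branch2} does so near the part
$H-\ell<\gamma<H+\ell$. These parts are logarithmically convex, and the two
formulas agree on their connected intersection. So $ZK$ has a single Laurent
series in $(q,s,\tau,c,\x,\y)$ converging near both. The domain of convergence of a
Laurent series is logarithmically convex, and the convex hull of the two triangles
is the rectangle.

It remains to prove \eqref{eq:eigen}, for which we may assume $|v|=1$ and
$|s|<|c|<|\tau|$. Let $\uu=(sv^\pm/c,cb^\pm)$. Since $\Delta_D/W$ is the Selberg
density with $T=s^2$, Theorem~\ref{thm:vdB} with $(n,m)=(N,N-1)$ says that
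\[
I_{N,N}G(\uu)I_{N,N-1}=\frac{\Gamma(c^2,sv^\pm b^\pm)}{\Gamma(tc^2)}\,
G(\tau\uu)\,I_{N,N-1}\,G(s^2/\uu)\,I_{N-1,N-1}\,G(\tau\uu).
\]
Apply this to $\Gamma(c^2)^{-1}G(\tau cb^\pm)^{-1}K_{c/\tau}^{(N-1)}$, and evaluate
$I_{N-1,N-1}$ by induction. The new parameters $\eta\tau v^\pm/c$ cancel $scv^\pm$,
leaving $G(s^2b^\pm/c)=G(tcb^\pm)^{-1}$. By \eqref{eq:branch} for $c\tau$, the
result is the right-hand side of \eqref{eq:eigen}.
\end{proof}

\begin{prop}[braid relation]\label{prop:braid}
We have $K_c(\x;\y)=K_c(\y;\x)$. If $c$, $k$, $u_0$, $u_1$ lie in the open unit
disc and $c^2k^2u_0u_1=pq$, then
\begin{equation}\label{eq:braid}
K_c\,G(u_0,u_1)\,K_k=G(cu_0,cu_1)\,K_{ck}\,G(ku_0,ku_1).
\end{equation}
\end{prop}

\begin{proof}
Take $c=s$ in \eqref{eq:split}, with $|s|<|\tau|$. Then $G(s\eta b^\pm/c)=1$, so
\eqref{eq:eigen} evaluates the integral, and induction gives $K_s=\Pi_s$. By
\eqref{eq:flip}, $K_\tau(\x;\y)=\Pi_\tau(\x;\y)/W(\x)W(\y)$. Thus the operator
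$K_\tau$ is $I_{N,N}$, and \eqref{eq:eigen} is \eqref{eq:braid} for $c=\tau$.

Given \eqref{eq:braid} for some $c$, take $u_0$ small, multiply on the left by
$K_\tau G(pq/cu_0,u_0/ct)$, and use the case $c=\tau$ on both sides. The result is
\eqref{eq:braid} for $(c\tau,k,u_0/t,u_1)$. So \eqref{eq:braid} holds for
$c=\tau^j$, $j\ge1$. Now fix $q$, $t$ and small $k$, $u_0$, $u_1$, and let the
balancing condition determine $p$. By (H), both sides are holomorphic at $c=0$,
where the points $\tau^j$ accumulate. This proves \eqref{eq:braid}.

If $K_c$ is its own transpose, then so is $K_{c\tau}$: compare the transpose of
\eqref{eq:braid} for $(c,\tau)$ with \eqref{eq:braid} for $(\tau,c)$. Thus the
first claim holds for $c=\tau^j$, and hence in general by (H).
\end{proof}

We may therefore exchange $\x$ and $\y$ in (H) and in $\Omega$. By logarithmic
convexity again, $K_c$ is holomorphic for \emph{both} $\x$ and $\y$ in any given
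compact subset of $(\mathbb C^*)^N$ once $s$, $c$ and $pq/c^2$ are small enough.

Define difference operators by
\[
(D(\uu)f)(\x)=\sum_{\xi_i\in\{x_i,1/x_i\}}\
\prod_i\frac{\prod_r\theta(u_r\xi_i)}{\theta(\xi_i^2)}
\prod_{i<j}\frac{\theta(t\xi_i\xi_j)}{\theta(\xi_i\xi_j)}\,f(q^{1/2}\vxi),
\]
so that
\begin{equation}\label{eq:DG}
D(\uu)\,G(q^{1/2}a)=G(a)\,D(\uu,a).
\end{equation}
For $|t|<|q|$ and functions holomorphic on $|q|^{1/2}\le|x_i|\le|q|^{-1/2}$, the
adjoint of $D(\uu)$ with respect to $\Delta_S$ is $D(pq^{1/2}/\uu)$. Indeed, the
$2^N$ terms have equal integrals; in one of them substitute
$x_i\mapsto q^{-1/2}/x_i$ and move the contours back.

\begin{prop}\label{prop:diff}
If $a_0a_1=p/c^2$, then
$D(a_0,a_1)_\x K_{q^{1/2}c}(\x;\y)=\prod_i\theta(ca_0y_i^\pm)\,K_c(\x;\y)$.
\end{prop}

\begin{proof}
We first prove a theta function identity of a known type (compare \cite{KMN}). If
$\w$ has $N-1$ entries and $u_0u_1u_2u_3=p$, then
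\begin{equation}\label{eq:theta}
D(\uu)_\x\Pi_s(\x;\w)=\theta(u_0u_1,u_0u_2,u_0u_3)\,D(pq^{1/2}/s\uu)_\w\Pi_s(\x;\w).
\end{equation}
Divide by $\Pi_\lambda(\x;\w)$, where $\lambda=sq^{-1/2}$ and so $\lambda^2=p/t$.
The shifted $\Pi_s$ on the left becomes $\prod_{i,j}\theta(\lambda\xi_iw_j^\pm)$,
and similarly on the right. Both sides are then holomorphic, since their simple
poles cancel in pairs by symmetry and quasiperiodicity. For $N=1$ the left side is
elliptic, hence constant, and we evaluate it at $x_1=u_0$. For $N>1$, both sides
are multiplied by $(pw_{N-1}^2)^{-N}$ under $w_{N-1}\mapsto pw_{N-1}$. At
$w_{N-1}=\lambda/x_N$, each becomes the corresponding side for $N-1$, times
\[
\theta(t)\prod_r\theta(u_rx_N)\prod_{i<N}\theta(tx_Nx_i^\pm)
\prod_{j<N-1}\theta(\lambda x_Nw_j^\pm).
\]
By induction and symmetry, the difference is a theta function of order $2N$ with
$4N$ zeros, so vanishes.

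Now induct on $N$ in the proposition, taking $s$, $\tau$, $c/s$ and $\tau\eta/c$
small. Expand $K_{q^{1/2}c}(\x;\y,b)$ by the transpose of \eqref{eq:branch2}. By
\eqref{eq:DG}, the operator reaching $\Pi_s$ is $D(a_0,a_1,cb^\pm)$. By
\eqref{eq:theta} and adjointness, it may be replaced by
$\theta(c^2,ca_0b^\pm)D(sa_0,sa_1,scb^\pm)_\w$ acting on
$G(q^{1/2}scb^\pm)^{-1}K_{q^{1/2}c/s}$. Apply \eqref{eq:DG}, the case $N-1$, and
$\theta(c^2)/\Gamma(qc^2)=1/\Gamma(c^2)$.
\end{proof}

The next fact is needed only for Q5.

\begin{lem}\label{lem:inj}
If $|\eta|<|c|<1$ and $K_c\not\equiv0$, then $K_c$ is injective on continuous
symmetric functions on the torus.
\end{lem}

\begin{proof}
Put $M_k(v)=G(\eta v^\pm/k)$ for $|v|=1$, and suppose $K_cf=0$. The braid relation
gives $K_{ck}M_k(v)f=0$ for $k$ near $1$ with $|k|<1$, hence for all $k$ near $1$.
Repeating this with $1/k$ gives $K_cM_{1/k}(v')M_k(v)f=0$. Now
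\[
\log M_k(v)=\sum_{m\ge1}\frac{\eta^m(k^{-m}-k^m)(v^m+v^{-m})}{m(1-p^m)(1-q^m)}
\sum_i(x_i^m+x_i^{-m}).
\]
Differentiate at $k=1$ and take Fourier coefficients in $v$. We find that the null
space of $K_c$ is stable under multiplication by the power sums, hence by all
symmetric Laurent polynomials. These are dense, so $K_c(\x;\z)f(\z)\Delta_S(\z)=0$
identically. As $K_c$ is analytic, $f=0$.
\end{proof}

\section{Descent in the dimension}\label{sec:descent}

We regard densities as linear functionals on functions of $N$ variables. For a
functional $\mu$ and a function $g$, we put $(g\mu)(f)=\mu(gf)$ and
$(K_c\mu)(\x)=\mu(K_c(\,\cdot\,;\x))$. The seven cases are labeled by two numbers
$\alpha$ and $\delta$:
\[
\begin{array}{c|ccccccc}
&\mathrm{Q1}&\mathrm{Q2}&\mathrm{Q3}&\mathrm{Q4}&\mathrm{Q5}&\mathrm{Q6}&\mathrm{Q7}\\ \hline
\alpha&\tau&\tau&q^{-1/2}&q^{-1/2}&q^{-1/2}&-1&-1\\
\delta&\sqrt{-1}&q^{-1/4}&t^{1/4}&\sqrt{-1}&p^{-1/4}&q^{-1/4}&t^{1/4}
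\end{array}
\]
From now on
\[
\beta=\delta^2,\qquad d=\alpha\delta,\qquad v_0v_1=pq/\beta.
\]

\begin{defn}\label{def:A}
For $\alpha=\tau$ (with $N=2n$), $\alpha=q^{-1/2}$ and $\alpha=-1$ respectively,
$A[\vec a](f)$ is
\begin{gather*}
\int f(\tau^\pm\z)\,\Delta_S^{(n)}(\z;\vec a;t^2;p,q),\qquad
\int f(\z)\,\Delta_S^{(N)}(\z;\vec a;t;p,q^2),\\
\int f(z_1^2,\dots,z_N^2)\,\Delta_S^{(N)}(\z;\vec a;\tau;p^{1/2},q^{1/2}).
\end{gather*}
We put $A_v=A[a_0,a_1]$, where respectively $a_r=v_r/\delta$; $a_r=v_r/d$; and
$a_r^2=v_r/d$ with $a_0a_1=p^{1/2}q^{1/2}/\beta$. In the same three cases, let
\[
\phi(y)=1,\qquad \phi(y)=\Gamma_{p,q^2}(sy^{\pm2}),\qquad
\phi(y)=\Gamma_{p^{1/2},q^{1/2}}(\sigma y^\pm).
\]
\end{defn}

Multiplying $A[\vec a]$ by $G(u)$ appends the two parameters $\tau^\pm u$; $u,qu$;
or $\pm\sqrt u$.

For $\beta=q^{-1/2}$, $p^{-1/2}$, $-1$, the function $\hG(a)=\Gamma(a,a/\beta)$ equals
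$\Gamma_{p,q^{1/2}}(a)$, $\Gamma_{p^{1/2},q}(a)$, $\Gamma_{p^2,q^2}(a^2)$
respectively, and $\hG(a,pq\beta/a)=1$. Let $\hat\Delta(\z;\uu;T)$ be the Selberg
density built from $\hG$, namely
\[
\Delta_S(\z;\uu;T;p,q^{1/2}),\qquad \Delta_S(\z;\uu;T;p^{1/2},q),\qquad
\Delta_S(\z^{\,2};\uu^{\,2};T^2;p^2,q^2).
\]
Theorem~\ref{thm:vdB} thus holds for $\hG$ and $\hat\Delta$, with $pq\beta$ in place
of $PQ$. For a list $\vxi$ of fixed variables, write
\[
\br{\vxi}{\uu}{T}(f)=\int f(\delta^\pm\z,\vxi)\,\hat\Delta(\z;\uu;T),
\]
the dimension being such that $f$ has $N$ arguments. Multiplying by $G(u)$ appends
the parameter $u\delta$, and gives a factor $\hG(\epsilon u\delta)$ for each fixed
variable $\epsilon\delta$, $\epsilon=\pm1$.

\begin{defn}\label{def:B}
In cases Q3 and Q7, $B$ is $\Delta_S^{(N)}(\x;\tau;p,q)$ multiplied by
$\prod_i\Gamma_{p,q^2}(\tau x_i^{\pm2})$ and by
$\prod_i\Gamma_{p^{1/2},q^{1/2}}(t^{1/4}x_i^\pm)$ respectively. In cases Q1 and Q2,
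$N$ is even and
\[
B(f)=\int f(\delta^\pm\z)\prod_i\Gamma(tz_i^{\pm2})\,\hat\Delta(\z;t).
\]
In cases Q4, Q5, Q6, let $e=\eta\alpha\beta$, that is, $e=p^{1/2},-1,p^{1/2}$, and put
\[
B^+=\begin{cases}
\br{}{1,e,\tau,e\tau}{t},&N\text{ even},\\
\hG(e,\tau,e\tau)\br{\delta}{t,e,\tau,e\tau}{t},&N\text{ odd}.
\end{cases}
\]
Then $B=B^+$ for Q4 and Q6. For Q5, $B=B^++B^-$, where for $N\ge1$
\[
B^-=\begin{cases}
\hG(\pm\tau)^2\,\hG(-1,-t)\br{\pm\delta}{\pm t,\pm\tau}{t},&N\text{ even},\\
\hG(-1,\pm\tau)\br{-\delta}{1,-t,\pm\tau}{t},&N\text{ odd}.
\end{cases}
\]
\end{defn}

When $\beta\ne\tau$, the dependence of $B$ on $\alpha$ can be removed. Put
\[
\nu_N=\begin{cases}
W\br{}{1,s}{s^2},&N\text{ even},\\
\hG(s)\,W\br{\delta}{s^2,s}{s^2},&N\text{ odd}.
\end{cases}
\]

\begin{lem}\label{lem:reduce}
The functionals $W^{-1}B^\pm$ are obtained from $B^\pm$ by replacing $\tau$ with $s$.
In all five cases with $\beta\ne\tau$,
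\begin{equation}\label{eq:reduce}
G(\eta/d,\tau/d)B=\nu_N,\qquad
\phi(y)\,\hG(\tau\sigma y^\pm/\alpha)=\hG(\sigma y^\pm).
\end{equation}
\end{lem}

\begin{proof}
With $\hat W_a$ built from $\hG$, we have
$W(\delta^\pm\z)=\prod_i\Gamma(tz_i^{\pm2})\,\hat W_t(\z)/\hat W_{s^2}(\z)$. This
settles $\alpha=\tau$. In cases Q4--Q6, the duplication formulas give
\[
\Gamma(a^2)=\hG(a,ea,a/\alpha,ea/\alpha),\qquad \phi(y)=\hG(\sigma y^\pm,e\sigma y^\pm).
\]
By reflection, the second is the claim about $\phi$, and the first gives
\[
\Gamma(tz^{\pm2})=\frac{\hG(\tau z^\pm,e\tau z^\pm)}{\hG(sz^\pm,esz^\pm)},\qquad
\Gamma(t)=\frac{\hG(\tau,e\tau)}{\hG(s,es)}.
\]
The factors of $W$ linking a fixed variable $\epsilon\delta$ to $\z$ are
$\prod_i\hG(\epsilon tz_i^\pm)/\hG(\epsilon s^2z_i^\pm)$, while
$W(\epsilon\delta)=\Gamma(t)$ and $W(\delta,-\delta)=\Gamma(t)^2\hG(-t)/\hG(-s^2)$.
This proves the first sentence. Finally, $G(\eta/d,\tau/d)$ appends $\eta/\alpha$ and
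$\tau/\alpha$. These cancel $e$ and $es$ in $W^{-1}B^+$, in both the density and the
constant. They annihilate $B^-$, because there $\hG(-\eta/\alpha)=\hG(pq\beta)=0$.
\end{proof}

In the rest of this section $t$, $\delta$ and one of $p,q$ are fixed, with
$|\tau\delta|<1$, and the other is sufficiently small. The small one is $p$ unless
$\beta=p^{-1/2}$. The parameter $c$ is always a fixed multiple of $\sigma$. By
Theorem~\ref{thm:kernel}, \eqref{eq:branch} and \eqref{eq:eigen} then hold
throughout $|\tau x_i^{\pm1}|<1$, and the kernel is continuous up to the boundary,
where $I_{m,l}f$ is understood as a limit.

\begin{lem}[descent]\label{lem:descent}
Suppose that functionals $\mu$ and $\mu'$, in $N$ and $N-1$ variables, satisfy
\begin{equation}\label{eq:descent}
\mu\big(G(cb^\pm)I_{N,N-1}f\big)
=C\,\mu'\big(G(sc\tilde b^\pm)\,I_{N-1,N-1}\,G(\tau cb^\pm,\eta\tilde b^\pm/c)f\big)
\end{equation}
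for all $f$ holomorphic near the torus. Then
\[
(K_c\mu)(\x,b)=\frac{C}{\Gamma(c^2)}\,G_\x(s\tilde b^\pm)\,(K_c\mu')(\x).
\]
\end{lem}

\begin{proof}
Take $f=G(\tau cb^\pm)^{-1}K_{c/\tau}(\,\cdot\,;\x)$. Use \eqref{eq:branch} on the left
and \eqref{eq:eigen} on the right, where $\eta\tau\tilde b^\pm/c$ cancels
$sc\tilde b^\pm$.
\end{proof}

We now verify \eqref{eq:descent} for the two families.

\begin{lem}\label{lem:B}
For $\beta=q^{-1/2},p^{-1/2},-1$, we have
\[
\nu_N\big(G(\sigma y^\pm/\delta)I_{N,N-1}f\big)
=\hG(s,\sigma y^\pm)\,\nu_{N-1}\big(G(\sigma^3y^\pm/\delta)\,I_{N-1,N-1}\,
G(\tau\sigma\delta^\pm y^\pm)f\big).
\]
In case Q5, $B^+(I_{N,N-1}f)=B^-(I_{N,N-1}f)$ whenever $|\tau\delta|,|s\delta|<1$.
\end{lem}

\begin{proof}
Exchange the integrals and apply Theorem~\ref{thm:vdB} to the one over $\z$, with
$T=s^2$. The factor $\Pi_\tau(\delta^\pm\z;\w)$ supplies $N-1$ pairs
$\tau\delta w_j^\pm$, of product $pq\beta/T$. Put $E_u=\prod_j\hG(u\tau\delta w_j^\pm)$.
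Each parameter $u_r$ produces the prefactor $E_{u_r}$, and a fixed variable
$\epsilon\delta$ contributes $E_\epsilon$ to $\Pi_\tau$. Note that
\[
E_s=E_{-s}=E_1E_{s^2}=1,\qquad E_{\sigma y}E_{\sigma/y}=G_\w(\tau\sigma\delta^\pm y^\pm).
\]

For $N=2n$, take $m=n-1$. The parameters $(1,s,\sigma y^\pm)$ become
$(s^2,s,\sigma^3y^\pm)$, with constant $\hG(s)^2\hG(\sigma y^\pm,\sigma^3y^\pm)$. The
factor $E_1\hG(s,\sigma^3y^\pm)$ is exactly what the fixed variable and the
normalization of $\nu_{N-1}$ require, and $\hG(s,\sigma y^\pm)$ remains. For $N=2n+1$,
the left side already contains $E_1\hG(s,\sigma y^\pm)$. With $m=n$, the parameters
$(s^2,s,\sigma y^\pm)$ become $(1,s,\sigma^3y^\pm)$, and $E_{s^2}$ removes $E_1$.

For Q5, use Lemma~\ref{lem:reduce}. If $N$ is even, the parameters $(\pm1,\pm s)$ of
$W^{-1}B^+$ become $(\pm s^2,\pm s)$, with prefactor
$E_1E_{-1}\hG(\pm s)^2\hG(-1,-s^2)$. If $N$ is odd, $(s^2,-1,\pm s)$ become
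$(1,-s^2,\pm s)$, and $E_1$ is replaced by $E_{-1}$. In both cases we obtain
$W^{-1}B^-$.
\end{proof}

Put $\mu_N(v_0)=G(\tau)A_v$. For $\alpha=\tau$ we extend this to $N=2n+1$ by
\[
\mu_{N}(v_0)(f)=\Gamma(t,a_0,a_1)\int f(\tau^\pm\z,\tau)\,
\Delta_S^{(n)}(\z;t,t^2,a_0,a_1;t^2;p,q).
\]

\begin{lem}\label{lem:A}
Let $\delta\in\{1,\sqrt{-1},q^{-1/4}\}$, and put $c=d\sigma$, $b=y/\delta$,
$\tilde b=\delta y$, $v_0=pqb/\sigma$. For each $\alpha$, \eqref{eq:descent} holds with
$\mu=\mu_N(v_0)$, $\mu'=\mu_{N-1}(v_0/t)$ and
\[
C=\Gamma(c^2,s/\beta)\,\phi(y)\,\Gamma(\tau cb^\pm,\eta\tilde b^\pm/c).
\]
\end{lem}

\begin{proof}
Let $a_0',a_1'$ be the parameters of $\mu'$.

\emph{Case $\alpha=q^{-1/2}$.} Dividing by $W$ changes the Selberg parameter of $A$ to
$T=s^2$. The factors $\Pi_\tau(\z;\w)G_\z(\tau)$ supply $2N-1$ pairs of product
$qt=pq^2/T$. The other parameters are $cb^\pm,qcb^\pm,a_0,a_1$, and $a_0=pqb/c$ cancels
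$qc/b$. This leaves $\uu=(cb^\pm,s\tilde b^\pm/c)$, of product $T$, so
Theorem~\ref{thm:vdB} applies with $(n,m)=(N,N-1)$. Its prefactor is
\[
\prod_{r<r'}\Gamma_{p,q^2}(u_ru_{r'})\prod_r\Gamma(\tau u_r)\,G_\w(\tau\uu)
=C\,G_\w(\tau cb^\pm,\eta\tilde b^\pm/c),
\]
the first product being $\Gamma(c^2,s/\beta)\phi(y)$. The new parameters are
$T/\uu=(s^2b^\pm/c,sc\tilde b^\pm)$. These are $sc\tilde b^\pm,qsc\tilde b^\pm,a_0',a_1'$
after $a_1'$ cancels $qsc\tilde b$, as required.

\emph{Case $\alpha=-1$.} Now $T=s$, and there are $2N-1$ pairs of product
$-\tau=p^{1/2}q^{1/2}/T$. Let $\rho^2=c/b$. Then $a_0=\eta/\rho$ cancels $-\rho$, leaving
$\uu=(\pm\rho b,\rho,-\rho/\beta)$, of product $T$. The squares $u_r^2$ are
$cb^\pm,s\tilde b^\pm/c$. The prefactor is as before, with $\tau u_r^2$ in place of
$\tau u_r$, and again
$\prod_{r<r'}\Gamma_{p^{1/2},q^{1/2}}(u_ru_{r'})=\Gamma(c^2,s/\beta)\phi(y)$. On the right
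of \eqref{eq:descent}, $G(sc\tilde b^\pm)$ appends $\pm s/\rho b$ and $\pm s\beta/\rho$.
Since $a_0'=s/\rho$ and $a_1'$ cancels $s\beta/\rho$, what remains is $T/\uu$.

\emph{Case $\alpha=\tau$.} For generic $\z$ with $n$ entries,
\begin{equation}\label{eq:pinch}
(I_{m,l}f)(\tau^\pm\z,\vxi)=
\frac{\int f(\z,\w)\,\Pi_t(\z;\w)\,\Pi_\tau(\vxi;\w)\,\Delta_D^{(l-n)}(\w)}
{W_{t^2}(\z)\,W(\vxi)\,\Pi_{\tau^3}(\z;\vxi)}.
\end{equation}
To see this, evaluate at $((\tau/\lambda)^\pm\z,\vxi)$ and let $\lambda\uparrow1$. Each
$z_i$ gives a vanishing factor $1/\Gamma(\lambda^2)$ in $W^{-1}$, and factors
$\Gamma(\lambda z_i^\pm w_j^\pm)$ that pinch the contours. Move the contours across
$(\lambda z_i)^{\pm1}$. A residue there contains $\Gamma(\lambda^2)$, and the zeros of
$\Delta_D$ then remove that pinch for the other variables. So only the terms with one
residue for each $i$ survive, and they give \eqref{eq:pinch}.

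Replace $f$ by $G(\tau cb^\pm)^{-1}f$ in \eqref{eq:descent}, and apply \eqref{eq:pinch} to
both sides. After one cancellation each,
\[
(a_0,a_1,cb^\pm/\tau)\ \text{ becomes }\ U=(\eta\tilde b^\pm/c),\qquad
(a_0',a_1',sc\tilde b^\pm/\tau)\ \text{ becomes }\ U'=(pqb^\pm/\tau c).
\]
Also $C=\Gamma(U)/\Gamma(U')$, since here $\Gamma(c^2,s/\beta)=1$. For $N=2n$ and $N=2n+1$
respectively, both sides of \eqref{eq:descent} are then
\begin{gather*}
\iint f(\z,\w)\,\Pi_t(\z;\w)\,\Delta_D^{(n)}(\z;1,t,U)\,\Delta_D^{(n-1)}(\w;U'),\\
C\iint f(\z,\w)\,\Pi_t(\z;\w)\,\Delta_D^{(n)}(\z;U)\,\Delta_D^{(n)}(\w;1,t,U').
\end{gather*}
On the left $\z$ is the variable of $\mu$, and on the right $\w$ is the variable of
$\mu'$.
\end{proof}

\begin{cor}\label{cor:prod}
For $\beta=q^{-1/2},p^{-1/2},-1$, we have
\begin{equation}\label{eq:prodB}
K_{\sigma/\delta}\,\nu_N=W_s(\x)\prod_i\hG(\sigma x_i^\pm).
\end{equation}
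Let $(\alpha,\,g_0g_1,\,k)$ be $(q^{-1/2},qt,1)$ or $(-1,-\tau,2)$, with $|g_0|,|g_1|<1$.
Then
\begin{equation}\label{eq:prodA}
K_{\alpha\sigma}A[g_0,g_1]
=G_\x(\alpha\sigma g_0^k,\alpha\sigma g_1^k)\,W_s(\x)\prod_i\phi(x_i).
\end{equation}
\end{cor}

\begin{proof}
Lemma~\ref{lem:B} is \eqref{eq:descent} with $c=\sigma/\delta$ and $b=\tilde b=y$, so
Lemma~\ref{lem:descent} gives \eqref{eq:prodB} by induction. For \eqref{eq:prodA}, take
$\delta=1$ in Lemma~\ref{lem:A}, so that $a_0$ cancels $a_1$. In the first two cases of
its proof, $G(\tau)$ served only as one of the pairs in Theorem~\ref{thm:vdB}. We may
replace it by $g_0,g_1$, and the last factor of $C$ becomes
$\Gamma(cg_0^kb^\pm,cg_1^kb^\pm)$. Induct as before.
\end{proof}

\begin{prop}\label{prop:seed}
In cases Q1, Q2, Q4 and Q6, for all $N$ and $v_0$,
\[
K_\sigma G(v_0,v_1)\,\nu_N=G(\eta\sigma/d,\tau\sigma/d)\,K_{d\sigma}\,\mu_N(v_0).
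\]
\end{prop}

\begin{proof}
Both sides equal $1$ for $N=0$. We claim that both satisfy
\begin{equation}\label{eq:rec}
F_N(\x,b;v_0)=\Gamma(s/\beta)\,\hG(\sigma y^\pm)\,G_\x(s\tilde b^\pm)\,F_{N-1}(\x;v_0/t)
\qquad\text{at } v_0=pqb/\sigma,
\end{equation}
where $y=\delta b$ and $\tilde b=\beta b$. At this value of $v_0$,
\[
G(v_0,v_1,\sigma b^\pm)=G(\sigma y^\pm/\delta),\qquad
G(v_0/t,tv_1,\sigma^3\tilde b^\pm)=G(\sigma^3y^\pm/\delta).
\]
So Lemma~\ref{lem:B} is also \eqref{eq:descent} with $c=\sigma$, which gives
\eqref{eq:rec} for the left side. For the right side use Lemma~\ref{lem:A}. The extra
factor $\Gamma(\eta\sigma b^\pm/d,\tau\sigma b^\pm/d)$ turns the last factor of $C$ into
$\hG(\tau\sigma y^\pm/\alpha)$, and \eqref{eq:reduce} applies.

By induction and symmetry, the two sides agree at the $2N$ points
$v_0=pqx_i^{\pm1}/\sigma$. If $\beta=-1$, neither side depends on $v_0$, and we are done.
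If $\beta=q^{-1/2}$, then $v_0$ enters through a factor $\theta(\delta^3v_0z_i^\pm)$ for
each integration variable and $\theta(\delta^3v_0)$ for a fixed variable. The one
exception is the right side of Q6, where the factors are
$\theta_{p^{1/2}}(\beta a_0z_i^\pm)$ and the integral is even in $a_0$. In every case, each
side is holomorphic in $v_0\in\mathbb C^*$ and is multiplied by $(-\delta^3v_0)^{-N}$ under
$v_0\mapsto pv_0$. The difference is a theta function of order $N$ with $2N$ zeros, so
vanishes.
\end{proof}

\section{Quadratic transformations}\label{sec:quad}

\begin{thm}[Q1--Q7]\label{thm:main}
In each of the seven cases, let $A_v$ and $B$ be as in Definitions~\ref{def:A}
and~\ref{def:B}, with $N\ge1$, and $N$ even if $\alpha=\tau$. If $c^2u_0u_1=pq$ and
$\beta v_0v_1=pq$, then
\begin{equation}\label{eq:main}
K_{c/d}\,G(u_0,u_1,v_0,v_1)\,B=G(cu_0/d,cu_1/d)\,K_c\,G(du_0,du_1)\,A_v
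\end{equation}
as meromorphic functions of $\x$ and the parameters.
\end{thm}

\begin{proof}[Proof of Q3 and Q7]
Exchange $s$ and $\tau$ in \eqref{eq:prodA}, so that $\alpha\sigma$ becomes $d$. We saw in
the proof of Lemma~\ref{lem:A} that the exchange divides $A$ by $W$. By \eqref{eq:flip},
the result is
\[
(K_dA_v)\,\Delta_S=G(v_0,v_1)B.
\]
Apply $K_{c/d}G(u_0,u_1)$, with $|c|<|d|$ and $|u_r|<1$, and use the braid relation.
\end{proof}

\begin{proof}[Proof of Q1, Q2, Q4 and Q6]
Fix $q,t$ with $|\tau\delta|<1$, and let $p$ be small. By \eqref{eq:reduce},
Proposition~\ref{prop:seed} is \eqref{eq:main} for $(c,u_0,u_1)=(d\sigma,\eta/d,\tau/d)$.

Suppose \eqref{eq:main} holds for $(c,u_0,u_1)$. Put $c'=q^{-1/2}c$ and apply
$D(du_0/c',c'du_1)$ to both sides. On the right, \eqref{eq:DG} and $c'^2u_0u_1=p$ give
\[
D(du_0/c',c'du_1)\,G(cu_0/d,cu_1/d)=G(qc'u_0/d,c'u_1/d)\,D(du_0/c',c'u_1/d).
\]
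Proposition~\ref{prop:diff} now applies on both sides, and yields \eqref{eq:main} for
$(c',qu_0,u_1)$. The same works with $u_0$ and $u_1$ exchanged.

Now write
\[
u_0=\lambda_0^2\eta/d,\qquad u_1=\lambda_1^2\tau/d,\qquad v_0=\eta v/\delta,\qquad
\sigma=c\lambda_0\lambda_1/d,
\]
with $v$ fixed and $p$ determined by $\sigma$. The balancing condition holds
automatically. Both sides of \eqref{eq:main} are holomorphic in $(c,\lambda_0,\lambda_1)$ on
a polydisc about the origin. For the kernels this is (H), and for the gamma and theta
factors it is clear from their product formulas. We have shown that the two sides agree
when $\lambda_0=q^{i/2}$, $\lambda_1=q^{j/2}$ and $c$ is small, for any large integers
$i,j$. The identity theorem, applied to $c$, $\lambda_0$, $\lambda_1$ in turn, shows that
they agree on the polydisc.
\end{proof}

\begin{proof}[Proof of Q5]
Assume $|q|^{1/2}<|\tau\delta|<1$ and $|s|<|q|$; this holds for suitable fixed $q$ and
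$\tau\delta$ once $p$ is small. Then $|s\delta|<1$ and $|\eta|<|1/d|<|\tau|$, so $K_{1/d}$
is holomorphic and given by \eqref{eq:branch} on the support of $B$. Put
\[
\Phi=K_{1/d}\,G(v_0,v_1)B,\qquad V=\delta^3v_0,\qquad
\Theta=\prod_i\theta_{q^2}(q^{1/2}Vx_i^\pm),
\]
so that $A_v=\Theta A[\,]$. Let $\zeta$ run over the $N$ numbers consisting of the
$z_i^{\pm1}$ and the signs $\epsilon$ of the fixed variables. On the support of $B$,
\[
G(v_0,v_1)=\prod_\zeta\theta_q(V\zeta),\qquad
G(b^\pm/d)=\prod_\zeta\theta_q(q^{1/2}b\zeta)^{-1}.
\]
At $V=q^{3/2}b$, the product of these two is $(-q^{1/2}b)^{-N}$ on $B^+$ and the negative
of this on $B^-$. Hence \eqref{eq:branch} and Lemma~\ref{lem:B} show that $\Phi$ vanishes
at $V=q^{3/2}x_N$, and by symmetry at every $V=q^{3/2}x_i^{\pm1}$. Both $\Phi$ and $\Theta$
are holomorphic in $V$ and are multiplied by $(qV^2)^{-N}$ under $V\mapsto q^2V$. Therefore
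$\Phi=\Theta h$, with $h$ independent of $V$ and holomorphic near the torus. The braid
relation for $K_cG(du_0,du_1)K_{1/d}$ now gives
\begin{equation}\label{eq:h}
K_{c/d}\,G(u_0,u_1,v_0,v_1)B=G(cu_0/d,cu_1/d)\,K_c\,G(du_0,du_1)\,\Theta h
\end{equation}
for $|c|,|du_r|<1$. It remains to show that $h\Delta_S=A[\,]$.

Take $c=\alpha\sigma$, $v_0=\eta/d$, $u_0=\eta\beta/d$ and $u_1=\tau/d$. Then $u_0$ cancels
$v_1$ and $G(du_0)\Theta=1$, so \eqref{eq:h} reads
\[
K_{\sigma/\delta}\,\nu_N=G(\eta\sigma/\alpha,\tau\sigma/\alpha\beta)\,K_cG(\tau)h.
\]
The evaluations \eqref{eq:prodB} and \eqref{eq:prodA} extend to the present parameters by
Theorem~\ref{thm:kernel}. Together with \eqref{eq:reduce}, they give
\[
K_cG(\tau)h=G_\x(c\tau,qc\tau)\,W_s(\x)\prod_i\phi(x_i)=K_cG(\tau)A[\,].
\]
In particular $K_c\not\equiv0$. The ratio $A[\,]/\Delta_S$ is a constant times
\[
\prod_{i<j}\Gamma_{p,q^2}(qx_i^\pm x_j^\pm,s^2x_i^\pm x_j^\pm)
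\prod_i\Gamma_{p,q^2}(qx_i^{\pm2}),
\]
which is continuous on the torus. Lemma~\ref{lem:inj} finishes the proof.
\end{proof}

\begin{rem}
Cases Q1, \dots, Q7 of Theorem~\ref{thm:main} are Theorems 8.14, 8.7, 8.1, 8.16, 8.10, 8.8
and 8.3 of \cite{Ker}. Explicitly, \eqref{eq:main} is Theorem 6.16, 7.15 or 7.36 there, with
$B$ in place of $\Delta_S$ times the Littlewood, dual Littlewood or Kawanaka kernel of
parameter $d$. We have corrected two misprints. The univariate factor is written twice in
\cite[Theorem~8.14]{Ker}, and we follow Lemmas 8.12 and 8.13 there. In
\cite[Theorem~8.3]{Ker}, the univariate factor should be the one with the four parameters
listed in the remark after it. The conjectures as worded in \cite{Litt} are the special
cases $x_i=ap^{\lambda_i}q^{\kappa_i}t^{N-i}$, for partitions $\lambda$ and $\kappa$, at which
the kernel becomes an interpolation function \cite[Proposition~3.3]{Ker}. Conjectures
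L1--L3 are neither needed nor reproved here.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BDKK} N.~Belousov, S.~Derkachov, S.~Kharchev, S.~Khoroshkin, Baxter operators in
Ruijsenaars hyperbolic system. II.~Bispectral wave functions, arXiv:2303.06382;
IV.~Coupling constant reflection symmetry, arXiv:2308.07619.

\bibitem{BCP} S.~Benvenuti, R.~Comi, S.~Pasquetti, Star-triangle dualities and
supersymmetric improved bifundamentals, arXiv:2410.19049.

\bibitem{vdB1} F.J.~van de Bult, An elliptic hypergeometric beta integral transformation,
arXiv:0912.3812.

\bibitem{vdB2} F.J.~van de Bult, Two multivariate quadratic transformations of elliptic
hypergeometric integrals, arXiv:1109.1123.

\bibitem{HPS} C.~Hwang, S.~Pasquetti, M.~Sacchi, 4d mirror-like dualities, arXiv:2002.12897.

\bibitem{KMN} Y.~Komori, Y.~Masuda, M.~Noumi, Duality transformation formulas for multiple
elliptic hypergeometric series of type $BC$, \emph{Constr. Approx.} \textbf{44} (2016),
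483--516.

\bibitem{Kor} V.E.~Korepin, Calculation of norms of Bethe wave functions, \emph{Comm. Math.
Phys.} \textbf{86} (1982), 391--418.

\bibitem{Mac} I.G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{BC} E.M.~Rains, $BC_n$-symmetric abelian functions, \emph{Duke Math. J.}
\textbf{135} (2006), 99--180.

\bibitem{Xf} E.M.~Rains, Transformations of elliptic hypergeometric integrals, \emph{Ann. of
Math.} \textbf{171} (2010), 169--243.

\bibitem{Litt} E.M.~Rains, Elliptic Littlewood identities, \emph{J. Combin. Theory Ser.~A}
\textbf{119} (2012), 1558--1609.

\bibitem{Ker} E.M.~Rains, Multivariate quadratic transformations and the interpolation
kernel, \emph{SIGMA} \textbf{14} (2018), 019, 69 pages, arXiv:1408.0305.

\end{thebibliography}

\end{document}
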